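\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spe}{sp}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sL}{\mathsf L}
\newcommand{\sW}{\mathsf W}
\newcommand{\sF}{\mathsf F}
\newcommand{\sB}{\mathsf B}
\newcommand{\BdR}{B_{\mathrm{dR}}^+}
\newcommand{\ww}{\mathrm w}
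\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}

\title{Push-forward of smooth measures and Thom's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, over every $p$-adic field, push-forwards of smooth measures along a morphism are governed by its relative conormal variety. We obtain a $p$-adic form of Thom's isotopy lemma, a polynomial bound on the growth of stalks under Thom's condition $a_\phi$, and the local constancy of Igusa zeta functions in $\mu$-constant families. All of these follow from an exact principle of non-stationary phase that is uniform in the phase. No assumption is made on $p$ or on the reduction. The proof degenerates $\BdR$-arcs to Witt vector arcs.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main Results}
Let $F$ be a $p$-adic field with ring of integers $O$, uniformizer $\pi$ and residue field $\mathbb F_q$. Let $\bar O$ be the ring of integers of $\bar F$, and let $\psi$ be an additive character of $F$ that is trivial on $O$ but not on $\pi^{-1}O$. We normalize $|\pi|=q^{-1}$ and use the maximum norm on vectors.

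Let $\phi\colon X\to Y$ be a morphism of smooth $F$-varieties. Aizenbud, Avni and Carmeli \cite{AAC} consider the germs at $y\in Y(F)$ of the measures $\phi_*\mu$, where $\mu$ is smooth and compactly supported. They prove that these germs form a finite-dimensional space if enough algebraic vector fields are tangent to the fibers, and they ask whether the right hypothesis is Thom's condition $a_\phi$. That condition does not supply algebraic vector fields, and the flows used in its classical applications do not exist over $F$. This leads to the following:

\begin{question}
Does Thom's condition control push-forwards of smooth $p$-adic measures?
\end{question}

We show that it does, in every dimension and for every $F$.

\begin{defn}[the variety $\Lambda_\phi$]
Let $\Lambda_\phi\subset T^*X$ be the Zariski closure of $\{(x,\eta\circ d\phi_x)\mid \eta\in T^*_{\phi(x)}Y\}$. We say that $\phi$ is \emph{Thom at $y$} if $\phi^{-1}(y)$ has a finite partition into smooth locally closed strata $S$ such that $\xi$ vanishes on $T_xS$ whenever $(x,\xi)\in\Lambda_\phi$ and $x\in S$.
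\end{defn}

A morphism with an $a_\phi$-stratification is Thom at every point.

A \emph{Nash function} on $O^n$ is a power series over $F$ that converges on $\bar O^n$ and whose graph there is a boolean combination of sets $\{|g|\le|h|\}$, with $g,h$ polynomials over $F$. Polynomials are Nash. A \emph{chart} of $X$ is a Nash map $O^n\to X(F)$ inverse to a system of \'etale coordinates. Charts cover $X(F)$, by Hensel's lemma.

\begin{introtheorem}\label{A}
Assume that $\phi$ is Thom at $y\in Y(F)$.
\begin{enumerate}
\item Fix a chart $O^n\subset X(F)$. The push-forwards of the Haar measure on the $q^{nj}$ balls of radius $q^{-j}$ have only $O(j^n)$ distinct germs at $y$.
\item Every $F$-point of a stratum $S$ has a neighborhood $U$ such that the germs coming from $U$, modulo those coming from $U\smallsetminus S$, form a space of dimension at most $1$.
\end{enumerate}
\end{introtheorem}

So the stalk has polynomial growth, and locally each stratum contributes at most one germ, as a nilpotent orbit does in Shalika's theory. We do not prove that the stalk is always finite-dimensional; see \S\ref{ssec:q}.

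The next result needs no hypothesis on $\phi$.

\begin{introtheorem}\label{B}
Fix a chart, and let $(x_0,\xi_0)$ be an $F$-point of $T^*X\smallsetminus\Lambda_\phi$ over it. There are neighborhoods $U$ of $x_0$ and $V$ of $\xi_0$ such that, for every smooth compactly supported measure $\mu$ on $U$,
\[
\phi_*\big(\psi(\sigma\,\xi\cdot x)\,\mu\big)=0\qquad\text{for all $\xi\in V$, once $|\sigma|$ is large enough.}
\]
\end{introtheorem}

We also obtain an isotopy lemma (Proposition \ref{prop:isotopy}). It has the following consequence.

\begin{introtheorem}\label{C}
Let $f_z(x)\in F[z,x_1,\dots,x_n]$. Assume that $f_z(0)=0$ and that, for $z$ near $0$, the origin is an isolated critical point of $f_z$ with constant Milnor number. If $\mu$ is a smooth measure supported close enough to the origin, then $(f_z)_*\mu=(f_0)_*\mu$ for all sufficiently small $z\in F$. In particular, for these $z$, the Igusa zeta functions $\int\chi(f_z)|f_z|^s\mu$ do not depend on $z$, for any character $\chi$.
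\end{introtheorem}

All three theorems are deduced from the following one, whose proof takes up most of the paper.

\begin{introtheorem}[Uniform non-stationary phase]\label{D}
Let $f(a,x)$ be a Nash function on $O^m\times O^n$. There is an integer $c$ such that, for all $a\in O^m$ and $\lambda\in F$,
\[
\inf_{x\in\bar O^n}|\lambda\nabla_xf(a,x)|\ge q^c\quad\Longrightarrow\quad\int_{O^n}\psi(\lambda f(a,x))\,dx=0 .
\]
In particular, a single $c$ works for all polynomials of a given degree in $n$ variables, however large their coefficients are.
\end{introtheorem}

\subsection{Background and Motivation}
The usual $p$-adic non-stationary phase \cite{Hei} underlies the theory of $p$-adic wave front sets \cite{AD,CHLR}. It linearizes the phase on small balls, so it requires the square of the gradient to dominate the coefficients. Theorem \ref{B} involves the phase $\eta\cdot\phi(x)+\sigma\xi\cdot x$ with $\eta$ arbitrarily large compared with $\sigma$, and that argument does not apply.

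The variety $\Lambda_\phi$ and its relation to nearby cycles are studied in \cite{Sab,HMS}. Theorem \ref{C} is easy for families with a simultaneous embedded resolution, but such resolutions are not known to exist in general. It is not a formal consequence of topological triviality either, since zeta functions are not topological invariants \cite{ACLM}. The closest results are over $\C$. Fern\'andez de Bobadilla and Pe\l ka \cite{FP} proved by Floer theory that $\mu$-constant families are equimultiple, and the arc--Floer conjecture of \cite{BBLN} identifies the Floer groups involved with the cohomology of contact loci. By spreading out, statements over $\C$ give information on $p$-adic integrals only at primes of good reduction. Our main task is to reach every prime.

Several of our tools come from elsewhere. Applying Schauder's theorem to a nonlinear $\bar\partial$-equation is Chirka's method for holomorphic motions \cite{Chi}. A fusion product for formal loops over $\C$ was constructed by Budur \cite{Bud}, and finite generation is deduced from a contact filtration there and in \cite{Pom}. The degeneration of $\BdR$ to Witt vectors is the one used for affine Grassmannians in \cite{SW}. Our degeneration of $\BdR$ to power series is modeled on a family of Bando \cite{Ban}.

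\subsection{Outline of the Proofs}
\subsubsection{Theorem \ref{D}}
Curve selection reduces the theorem to a single phase $P(\eps,x)$ with $\eps\to0$. The vanishing for $\ord\eps=N$ then follows from the bijectivity of a Gysin map $G\colon M^1_N\to M_N^0$ between local cohomology groups of the space of Witt vector arcs.

In \S\ref{sec:complex} we show that the analog of $G$ over $\C$ is surjective. In \S\ref{sec:families} and \S\ref{sec:strata} we carry this over to $\BdR$-arcs. This gives classes $\theta_i$ in the image of $G$, attached to divisors of a resolution of $P$. In \S\ref{sec:fusion} we let a zero of $\eps$ in characteristic $0$ collide with the point $\pi=0$. This makes $\theta_i$ act on $\bigoplus_N M^j_N$. For large $N$ these operators are jointly surjective and jointly injective, because bad reduction affects only a bounded part of an arc. Since they factor through $G$, the map $G$ is bijective.

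\subsubsection{Theorems \ref{A}--\ref{C}}
These follow in \S\ref{sec:direct} by Fourier transform. For Theorem \ref{A}(1) we also toroidalize the space of centers and radii of balls.

\subsection{Questions}\label{ssec:q}
Suppose that the critical points of $\phi$ in $\phi^{-1}(y)$ form one stratum $S$, with $S(F)$ compact. Then Theorem \ref{A}(2) shows that the stalk is finite-dimensional. In general one must also control the germs near the boundary of a stratum. Our results do not exclude a term such as $1_{|u|\le|e|}$, where $u$ is a coordinate on a stratum and $e$ is a direction of approach to $y$.

\begin{question}
If $\phi$ is Thom at $y$, do the germs in Theorem \ref{A}(1) span a space whose dimension is bounded independently of $j$?
\end{question}

\section{Complex arcs}\label{sec:complex}
Fix a prime $\ell\ne p$. Cohomology has coefficients in $\Fl$ unless stated otherwise. If $Z\subset L$ is closed in an open set $U$, we put $H^*_Z(L)=H^*(U,U\smallsetminus Z)$.

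\begin{defn}[Non-stationary phase]
Let $K$ be a field of characteristic $0$ and let $x=(x_1,\dots,x_n)$. We call $P\in K[\eps^{\pm1},x]$ \emph{non-stationary} if $\ord\nabla_xP\le-2\ord\eps$ on every arc $(\eps,x)\in\bar K[[t]]^{1+n}$ with $0<\ord\eps<\infty$.
\end{defn}

By the valuative criterion, this says that $\eps^{d-2}$ is integral over the ideal $(\eps^d\partial_xP)$ near $\{\eps=0\}$, for large $d$. Hence the condition survives field extensions. Over $\C$ it gives $|\nabla_xP|\ge\mathrm{const}\cdot|\eps|^{-2}$ for bounded $x$ and small $\eps$.

Let $\cX=\A^{n+2}$, with coordinates $(\eps,x,s)$. For arcs of $\cX$ with values in a discrete valuation ring with uniformizer $t$, put
\[
C^j_N=\{\ord\eps=N,\ \ord(P-s/t^j)\ge0\}\qquad(j\ge0).
\]
The preimage of $C^{j+1}_N$ under $s\mapsto ts$ is $C^j_N$. In every setting below, $G$ denotes pull-back along this map.

\begin{prop}\label{prop:complex}
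Let $P$ be non-stationary over $\C$, let $N\ge1$, and let $L$ be the space of jets of $\cX$ of sufficiently high order. Then $G\colon H^*_{C^1_N}(L)\to H^*_{C^0_N}(L)$ is surjective.
\end{prop}

\begin{proof}
Let $J$ be the space of jets $\gamma=(\eps,x)$ with $\ord\eps=N$, regarded as polynomials in $t$. Let $\Pi(\gamma)$ be the polar part of $P(\gamma)$, and put
\[
\Omega=\{(\gamma,s)\in J\times\C\mid\Pi(\gamma)\ne s/t\},\qquad\Omega_0=\{\gamma\in J\mid\Pi(\gamma)\ne0\}.
\]
By the Thom isomorphism, $G$ is the restriction $H^*(J\times\C,\Omega)\to H^*(J,\Omega_0)$ to $s=0$. Let $\alpha\in H^*(J,\Omega_0)$, and let $(Q,Q')\subset(J\times\C,\Omega)$ be a pair of compact polyhedra. It is enough to find $\beta\in H^*(Q,Q')$ that agrees with $\alpha$ on $s=0$. Indeed, the map on homology dual to $G$ is then injective.

\emph{Step 1: shifting the residue.} Choose $r_0>0$ such that $\eps(t)\ne0$ and $|\nabla_xP(\eps(t),x(t)+w)|\ge\mathrm{const}\cdot|t|^{-2}$ for all $(\gamma,s)\in Q$, $0<|t|\le r_0$ and $|w|\le1$. At these points the vector field $v=\overline{\nabla_xP}/\|\nabla_xP\|_2^2$ satisfies $v\cdot\nabla_xP=1$ and $v=O(|t|^2)$.

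Let $\chi$ be a smooth function equal to $1$ on $|t|\le\frac12$ and to $0$ on $|t|\ge1$. For $0<r<r_0/2$ put $\zeta(t)=\chi(t/r)/t$. On $t\neq0$, the function $\bar\partial\zeta$ is supported in $r/2\le|t|\le r$ and is $O(r^{-2})$. We extend it by zero to $t=0$. Let $\mathcal E$ be the Banach space of continuous maps $w\colon\{|t|\le r_0\}\to\C^n$ that are holomorphic on $|t|<r/2$. For $\|w\|\le1$ define
\[
\Phi(\gamma,s,w)=-s\,\bar\partial^{-1}\big(v(\eps,x+w)\,\bar\partial\zeta\big)\in\mathcal E,
\]
where $\bar\partial^{-1}$ is the Cauchy transform. The integrand is bounded independently of $r$ and is supported in $|t|\le r$. So $\Phi$ is continuous, has relatively compact image, and is $O(r)$. Let $\Psi(\gamma,w)\in J$ be the jet of $(\eps,x+w)$ at $0$.

Suppose that $w=\Phi(\gamma,s,w)$. Then $w$ is continuous and of Sobolev class $W^{1,2}$, and the chain rule gives $\bar\partial\big(P(\eps,x+w)+s\zeta\big)=0$ for $t\ne0$. So this function is holomorphic on the punctured disc, and its polar part is $\Pi(\Psi(\gamma,w))+s/t$. We can compute the polar part by integrating over $|t|=r_0$, where $\zeta=0$ and $w=O(r)$. This gives
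\[
\Pi(\Psi(\gamma,w))=\Pi(\gamma)-s/t+O(r),
\]
uniformly on $Q$. Fix $r$ so small that $\|\Phi\|<\frac12$ and that $\Psi$ maps all fixed points lying over $Q'$ into $\Omega_0$.

\emph{Step 2: the transfer.} Approximate the factor $\bar\partial^{-1}(\cdots)$ uniformly by a continuous map into a finite-dimensional subspace $\mathbb R^e\subset\mathcal E$. By compactness, the last two properties persist. We still have $\Phi=0$ for $s=0$. Let $B$ be the unit ball of $\mathbb R^e$, and let $\tau\in H^e(\mathbb R^e,\mathbb R^e\smallsetminus0)$ be the orientation class. The open sets $\Psi^{-1}\Omega_0$ and $\{w\ne\Phi\}$ cover $Q'\times B\cup Q\times\partial B$. We therefore get a class
\[
\beta=\Psi^*\alpha\cup(w-\Phi)^*\tau\in H^{*+e}\big((Q,Q')\times(B,\partial B)\big)=H^*(Q,Q').
\]
On $s=0$ we have $\Phi=0$ and $\Psi(\gamma,0)=\gamma$, so $\beta$ restricts to $\alpha$.
\end{proof}

\section{Families of arc spaces}\label{sec:families}
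We use the \'etale cohomology of diamonds \cite{Sch}. ``Smooth'' means $\ell$-cohomologically smooth when applied to diamonds. By \cite[\S\S23--24]{Sch}, smooth maps of adic spaces are smooth, smoothness is stable under composition and is v-local on the target, and the dualizing complex of a smooth map is invertible and commutes with base change. Smooth base change holds.

Let $k=\bar{\mathbb F}_q$, let $W$ be the functor of $O$-Witt vectors, and put $\breve O=W(k)$ and $\breve F=\breve O[1/\pi]$. Choose $\varpi\in\C_p^\flat$ with $\varpi^\sharp=\pi$. Until the end of \S\ref{sec:fusion}, $\xi$ denotes $\pi-[\varpi]$.

Let $T$ be the closed unit disc over $\C_p^\flat$, with coordinate $z$. To an affinoid perfectoid $(R,R^+)$ over $T$ we attach three $\breve O[t]$-algebras $A$:
\begin{align*}
\sW&:\quad A=W(R),\quad t=\pi;\\
\sF&:\quad A=W(R^+),\quad t=\pi-[\varpi z];\\
\sB&:\quad A=\varprojlim_m\BdR(R^\sharp)[t]/(\xi-[z]t,\ t^m).
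\end{align*}
Let $\sL$ stand for any of the three cases, and let a subscript $0$ or $1$ denote the fiber at $z=0$ or $z=1$. Thus $t=\pi$ in $\sF_0$ and $t=\xi$ in $\sF_1$. The ring of $\sB_0$ is $R^\sharp[[t]]$, and that of $\sB_1$ is $\BdR(R^\sharp)$, with $t=\xi$. The case $\sW$ does not depend on $z$, and we identify it with its fiber.

In all cases $\pi$ and $t$ are non-zero-divisors, and $A=\varprojlim A/D$, where $D$ runs over the monomials in $\pi$ and $t$. Each of $A/\pi$ and $A/t$ is either zero, or an affine line or closed disc over an untilt of $T$. A torsor under such a group is smooth and acyclic, and its dualizing complex is a shift of $\Fl$.

A \emph{model} is a smooth affine $\breve O[t]$-scheme $\cV$ admitting \'etale coordinates. Schemes over $\breve O$ are tacitly base changed. Let $\sL\cV$ and $\sL^D\cV$ be the functors $\cV(A)$ and $\cV(A/D)$, for $D$ divisible by $\pi t$. We abbreviate $\sL\cX$ to $\sL$. The diamond $\sL^D\cV$ is an iterated torsor of the above kind over $\cV(A/\pi)$ in the cases $\sW,\sF$, and over $\cV(A/t)$ in the case $\sB$. All subsets of $\sL\cV$ that we use are pulled back from some level $D$. Their cohomology, with or without supports, is computed at any sufficiently high level.

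Let $\cV_k$ and $\cV_{\C_p}$ be the fibers of $\cV$ over $t=0$. The base of the iterated torsor is the analytification of $\cV_k$ for $\sW$, and that of $\cV_{\C_p}$, times $T$, for $\sB$. For $\sF$ it is the generic fiber of a smooth formal scheme with special fiber $\cV_k\times\A^1$. A variety has the same cohomology as its analytification, and a smooth algebraizable formal scheme has the same cohomology on its two fibers \cite[\S\S3.5, 3.8]{Hub}. Therefore
\begin{equation}\label{eq:coh}
H^*(\sL\cV)=H^*(\sL_z\cV)=
\begin{cases}H^*(\cV_k),&\sL=\sW,\sF,\\ H^*(\cV_{\C_p}),&\sL=\sB.\end{cases}
\end{equation}

Let $\Gr\cV$ be the perfect $k$-scheme $R\mapsto\cV(W(R))$, with $t=\pi$. Reduction at geometric points $(K,K^+)$ modulo the maximal ideal of $K^+$ defines a continuous map $\spe\colon\sF\cV\to\Gr\cV$. Apply the same comparison theorems to open subsets of the truncations of $\Gr\cX$, which are perfect affine spaces. For constructible locally closed $Z\subset\Gr\cX$ we get
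\begin{equation}\label{eq:tube}
H^*_Z(\Gr\cX)=H^*_Z(\sW)=H^*_{\spe^{-1}Z}(\sF)=H^*_{\spe^{-1}Z}(\sF_z).
\end{equation}

\begin{defn}[Regular subfunctor]
A subfunctor $Z\subset\sL\cV$ is \emph{regular} if it is the preimage of a locally closed subdiamond of some $\sL^D\cV$ that is smooth over $T$ and whose dualizing complex is a shift of $\Fl$.
\end{defn}

The same then holds at all higher levels. For the inclusion $i$ of a regular $Z$ there is an isomorphism $\Fl\cong i^!\Fl[2c]$, which we call a \emph{Thom class}. It restricts to a Thom class on each fiber, and it identifies $H^{*}(Z)$ with $H^{*+2c}_Z(\sL\cV)$.

\begin{lem}\label{lem:regular}
Let $\cV'\to\cV$ be a morphism of models, let $y_1,\dots,y_e$ be coordinates on $\cV$, and let $Z\subset\sL\cV'$. Assume one of the following:
\begin{enumerate}
\item $\cV'$ is open in $\cV$;
\item $\cV'$ is the \emph{dilatation} $\cV[y_1/\tau]$, where $\tau\in\{\pi,t\}$;
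\item $\cV'$ is the blow-up chart $\cV[y_2/y_1,\dots,y_c/y_1]$, and $y_1$ is $D$ times a unit on $Z$, for a fixed monomial $D$.
\end{enumerate}
Then $Z$ injects into $\sL\cV$, and it is regular in $\sL\cV'$ if and only if it is regular in $\sL\cV$.
\end{lem}

\begin{proof}
Case (1) is clear. In case (2), $\sL\cV'$ is the closed subfunctor $\{\tau\mid y_1\}$ of $\sL\cV$. Let $Q^D\subset\sL^D\cV$ be its truncation. The natural maps
\[
\sL^{D\tau}\cV'\to Q^{D\tau}\to\sL^D\cV'
\]
are torsors under $A/\tau$ and $(A/\tau)^{e-1}$. Pulling back along them gives the two implications. In case (3), $Z$ consists of arcs on
\[
\cV'[(y_1/D)^{\pm1}]=\cV[y_1/D,\dots,y_c/D][D/y_1].
\]
This model is obtained from each of $\cV'$ and $\cV$ by steps of types (1) and (2).
\end{proof}

\section{Stratifications of arc spaces}\label{sec:strata}

\subsection{Cells}
We handle bad reduction by a variant of N\'eron's smoothening \cite[Ch.~3]{BLR}. Let $\cV$ be a smooth separated $\breve O$-scheme of finite type.

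\begin{defn}[Cell decomposition]
A \emph{cell} of $\cV$ is a model $\cV'\to\cV$ over $\breve O$ obtained by open immersions and dilatations with $\tau=\pi$. A \emph{cell decomposition} is a finite sequence of cells such that the schemes $\Gr\cV'$ partition $\Gr\cV$ and every initial segment has open union.
\end{defn}

Every constructible partition of the special fiber can be refined to one whose parts have the form $\{\pi=x_1=\dots=x_c=0\}$, for coordinates $x_i$ on an affine open set. Adjoining $x_1/\pi,\dots,x_c/\pi$ for each part, which we call dilating along it, gives a cell decomposition. Decomposing cells further and ordering lexicographically gives a cell decomposition again. A cell may be shrunk to any affine neighborhood of its special fiber.

\begin{lem}\label{lem:cells}\leavevmode
\begin{enumerate}
\item If an ideal $\mathfrak b$ contains a power of $\pi$, there is a cell decomposition such that $\mathfrak b$ is generated by a power of $\pi$ on each cell. There is also one subordinate to any open cover of the generic fiber.
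\item Let $y_1,\dots,y_r$ be functions on $\cV$. Assume that, at each point of the generic fiber, those that vanish have independent differentials. Then there is a cell decomposition such that, on each cell, $y_i=\pi^{c_i}y_i'$, where the $y_i'$ that are not units form part of a coordinate system.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Partition the special fiber so that $\mathfrak b$ is trivial or vanishes on each part. In the second case $\mathfrak b=\pi\mathfrak b'$ after dilating, and we use induction on the power. For a cover by principal open sets $\{u_\alpha\ne0\}$, apply this to $\mathfrak b=(u_\alpha)$ and refine so that a single $u_\alpha$ generates $\mathfrak b$.

(2) Let $r=1$ and $y=y_1$. We use induction on an integer $e$ such that $\pi^e$ lies in the ideal $(y,\partial y)$ generated by $y$ and its derivatives. By Noetherian induction, it suffices to treat the dilatation along a dense open part of a given irreducible subvariety $Z$ of the special fiber. So let $Z$ have ideal $I=(\pi,x_1,\dots,x_c)$. After shrinking $Z$, one of the following holds.
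\begin{itemize}
\item $y$ is a unit along $Z$. There is nothing to prove.
\item $y$ can be taken as $x_1$. Then $y/\pi$ is a coordinate after dilating.
\item $y\equiv\pi u\pmod{I^2}$ with $u$ a unit. Then $y/\pi$ is a unit after dilating.
\item $y\in I^2$. Then $e>0$, and $y=\pi^2y'$ after dilating. In the new coordinates, $(y',\partial y')\supset\pi^{-1}(y,\partial y)\ni\pi^{e-1}$, so induction applies.
\end{itemize}

For general $r$ we use induction on $r$, which settles every cell on which some $y_i$ is a power of $\pi$ times a unit. So we may assume that $y_1,\dots,y_{r-1}$ are coordinates. Let $H$ be their zero scheme. Apply the case $r=1$ to $y_r|_H$, and dilate $\cV$ along the same subvarieties. Each step divides $y_1,\dots,y_{r-1}$ by $\pi$, and they remain coordinates. At each step the part of the special fiber outside $H$ is settled by induction. We arrive at $y_r=\pi^cy'+\sum_{i<r}h_iy_i$, where $y'|_H$ is a unit or a coordinate. After $c+1$ more dilatations along the special fiber of $H$, we have $y_r/\pi^c\equiv y'\pmod\pi$, as required.
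\end{proof}

\subsection{Strata}
From now until the end of \S\ref{sec:fusion}, fix a non-stationary $P$ over $F$. Write $P=f/g$, with $f\in O[\eps,x]$ and $g$ a monomial in $\pi$ and $\eps$. By Hironaka's theorem there is a sequence $X_h\to\dots\to X_0=\cX_{\breve F}$ of blow-ups, not involving $s$, with the following properties. The centers $Y_l\subset X_l$ are smooth, irreducible and lie over $\{\eps=0\}$. On $X_h$ the ideal $(f,g)$ is invertible, and the divisor of $\eps$ is $\sum_{i\in I}N_iE_i$, with simple normal crossings. Let $I_0$ be the set of $i$ for which $P$ has no pole along $E_i$, and let $e_i$ be the standard basis of $\N^I$.

Call a model $\cV\to\cX$ over $\breve O$ a \emph{branch} if the following hold. It is obtained by open immersions, dilatations and blow-up charts as in Lemma \ref{lem:regular}, which on generic fibers are open parts of our resolution. The $E_i$ that meet $\cV$ are given by coordinates $y_i$. The ideals of the centers are generated on $\cV$ by monomials in $\pi$ and the $y_i$. For the remaining $i$ put $y_i=1$. For $a,b\in\N^I$ supported on the $i$ such that $E_i$ meets $\cV$, define
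\[
\cV(b,a)=\cV\big[(y_i/\pi^{b_i}t^{a_i})^{\pm1}:i\in I\big].
\]

\begin{lem}\label{lem:branch}
For a branch $\cV$, the subfunctor $\sL\cV(b,a)$ is regular in $\sL$. Moreover, $\sF\cV(b,a)$ is closed in $\spe^{-1}(\Gr\cV(b,a))\subset\sF$.
\end{lem}

\begin{proof}
The first claim follows by applying Lemma \ref{lem:regular} at each step. The second follows in the same way, since $\sF\cV'$ is closed in $\sF\cV$ for a dilatation and equals $\spe^{-1}\Gr\cV'$ for an open immersion.
\end{proof}

We stratify Witt vector arcs as follows. Use Lemma \ref{lem:cells} to decompose $\cX$ into cells on which the closure of $Y_0$ is empty or a coordinate subspace. Blow it up in each cell, and decompose the result in the same way for $Y_1$, with cells lying over blow-up charts. Continue up to $X_h$. At the last stage, first arrange that the $E_i$ have equations $y_i$. The ideals of the centers, $(\eps)$, and $(\pi^jf-gs,\pi^jg)$ for $j=0,1$ then have the form $\pi^{-c}y^m\mathfrak b$, with $\mathfrak b$ as in Lemma \ref{lem:cells}(1). Apply part (1) and then part (2) of that lemma. We obtain finitely many branches $\cV_\lambda$ on which all these ideals are monomial. Here $\lambda=(\lambda_0,\dots,\lambda_h)$ lists the positions of the successive cells.

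For an arc $\gamma$ over $W(K)$, with $K/k$ a perfect field and $\eps(\gamma)\ne0$, put
\[
\nu(\gamma)=(\ord\eps,\ \lambda_0,m_0,\ \dots,\ \lambda_{h-1},m_{h-1},\ \lambda_h,\ b).
\]
Here $\gamma$ lifts to $\cV_\lambda$, the number $m_l$ is its order of contact with the $l$-th center, and $b_i=\ord y_i$. The value $\nu(\gamma)=\nu(\lambda,b)$ depends only on $(\lambda,b)$, and its level set is $S_{\lambda,b}=\Gr\cV_\lambda(b,0)$.

For a geometric point of $\sB$, define $\nu$ by the same formula, using the contact orders with $Y_l$ and $E_i$ and putting all $\lambda_l=0$. It is a linear function $\nu(a)$ of the contact vector $a\in\N^I$. Call its level set $S_a$. Then $\nu(\lambda,b+a)=\nu(\lambda,b)+\nu(a)$.

Order the values of $\nu$ lexicographically. On the locus where the earlier entries are fixed, each entry is upper semicontinuous. So the sets $\{\nu\le\nu_0\}$ and $\{\nu<\nu_0\}$ are open. Only finitely many strata have $\ord\eps=N$.

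An arc with $\ord\eps=N$ lies in $C^j_N\subset\Gr\cX$ exactly when $(\pi^jf-gs,\pi^jg)$ and $(\pi^jg)$ have the same order on it. Comparing monomials gives the following.
\begin{equation}\label{eq:C}
\parbox{0.85\textwidth}{For $j=0,1$, the set $\bigcup_NC^j_N$ is the union of the $S_{\lambda,b}$ with $b\in\N^{I_0}$ and with $\lambda$ in a set that depends only on $j$.}
\end{equation}

\subsection{Cycle classes}
For $i\in I_0$ let $Z_i=C^0_{N_i}\cap\{\nu\ge\nu(e_i)\}\subset\sB$. It is closed in $\{\ord\eps=N_i\}$ and contains $S_{e_i}$ as an open subset.

\begin{prop}\label{prop:theta}
There is a class $\theta_i\in H^*_{Z_i}(\sB_1)$ that restricts to a Thom class of $S_{e_i}$ and whose image in $H^*_{C^0_{N_i}}(\sB_1)$ is $G\theta_i'$ for some $\theta_i'\in H^*_{C^1_{N_i}}(\sB_1)$.
\end{prop}

\begin{proof}
Call $Z\subset\sB$ \emph{rigid} if $H^*_Z(\sB)\to H^*_Z(\sB_z)$ is bijective for $z=0,1$. Cover $X_h$ by finitely many branches $\cV$ over $\breve F$, each a product with the $s$-line. Their intersections are of the same kind. The sets $S_a\cap\sB\cV=\sB\cV(0,a)$ are regular, and so they are rigid by \eqref{eq:coh}. On $\cV(0,a)$ the ideal $(f,g)$ is generated by a power of $t$. So either this set misses $C^1_N$, or $tP$ is a regular function on $\cV(0,a)$. In the second case the intersection with $C^1_N$ is given by the dilatation at the coordinate $s-tP$, and is again rigid. By the Mayer--Vietoris and excision sequences, $S_{e_i}$, $Z_i$, $C^0_{N_i}$ and $C^1_{N_i}$ are rigid.

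The fiber $\sB_0$ is the analytification of the ordinary arc space over $\C_p$. There, let $\theta_i$ be the cycle class of the closure of $S_{e_i}$ in $\{\ord\eps=N_i\}$. The class $\theta_i'$ exists by Proposition \ref{prop:complex}, applied through an isomorphism $\C_p\cong\C$. Extend both classes to $\sB$ by rigidity, and restrict them to $\sB_1$. On each $\sB\cV(0,e_i)$, the class $\theta_i$ is a Thom class times a locally constant function. This function has no zeros at $z=0$, hence no zeros at all, by \eqref{eq:coh}.
\end{proof}

\section{Fusion}\label{sec:fusion}
Put $M^j_N=H^*_{C^j_N}(\Gr\cX)$. In this section we prove that $G\colon M^1_N\to M^0_N$ is bijective for large $N$.

\subsection{The Product}
The ring maps from $W(R^+)$ to $W(R)$ and to $\BdR(R^\sharp)$ induce maps $\ww\colon\sF_1\to\sW$ and $\dd\colon\sF_1\to\sB_1$.

Let $(K,K^+)$ be a geometric point. The ring $W(K^+)$ is local, and its quotients by $\pi$ and by $\xi$ embed in $K$ and $K^\sharp$. This gives the following.
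\begin{equation}\label{eq:div}
\parbox{0.85\textwidth}{If $u\in W(K^+)$ has order at least $b$ in $W(K)$ and at least $a$ in $\BdR(K^\sharp)$, then $u=\pi^b\xi^au'$ with $u'\in W(K^+)$. The reduction of $u$ has order at least $a+b$, with equality if and only if $u'$ is a unit.}
\end{equation}

\begin{lem}\label{lem:super}
Let $\gamma\in\cX(W(K^+))$ satisfy $\eps(\spe\gamma)\ne0$. Then
\[
\nu(\spe\gamma)\ge\nu(\ww\gamma)+\nu(\dd\gamma).
\]
If $\ww\gamma\in S_{\lambda,b}$ and $\dd\gamma\in S_a$, equality holds if and only if $\gamma\in\sF_1\cV_\lambda(b,a)$.
\end{lem}

\begin{proof}
We go through the entries in order, and show that $\gamma$ lifts over $W(K^+)$ as long as equality holds. For an entry that is the order of an ideal, the inequality is \eqref{eq:div}. In case of equality the ideal is generated by a monomial in $\pi$ and $\xi$, so $\gamma$ lifts to its blow-up. For an entry $\lambda_l$, regard the lift of $\gamma$ as a $K^+$-point of $\Gr$ of the current scheme. The position of the cell can only increase under specialization. If it does not increase, the whole $K^+$-point lies in that cell. The converse in the last claim is clear.
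\end{proof}

Let $\alpha\in M^j_N$ and $\beta\in H^*_{C^{j'}_{N'}}(\sB_1)$. Pull $\alpha$ back to $\sF_1$ along $\ww$ followed by $s\mapsto s/\xi^{j'}$. Pull $\beta$ back along $\dd$ followed by $s\mapsto s/\pi^j$. Take the cup product, and restrict it to the open set $\spe^{-1}\{\ord\eps\le N+N'\}$. By \eqref{eq:div}, its support there is the closed subset on which
\[
\pi^N\xi^{N'}\mid\eps\quad\text{and}\quad P-s/(\pi^j\xi^{j'})\in W(K^+).
\]
This subset lies in $\spe^{-1}C^{j+j'}_{N+N'}$. Enlarging the support and using \eqref{eq:tube}, we get a class
\[
\alpha*\beta\in M^{j+j'}_{N+N'}.
\]

\begin{lem}\label{lem:G}
We have $G(\alpha*\beta)=(G\alpha)*\beta$ if $j\ge1$, and $G(\alpha*\beta)=\alpha*(G\beta)$ if $j'\ge1$.
\end{lem}

\begin{proof}
By construction, the right-hand sides are the pull-backs of $\alpha*\beta$ along the endomorphisms $s\mapsto\pi s$ and $s\mapsto\xi s$ of $\sF_1$. The first endomorphism induces $G$. The two are the fibers at $z=0,1$ of the endomorphism $s\mapsto ts$ of $\sF=\sF_1\times T$, which covers $s\mapsto\pi s$ on $\Gr\cX$. By \eqref{eq:tube}, they induce the same map.
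\end{proof}

\subsection{The Action on Strata}
Fix $j\in\{0,1\}$, and consider the operators $\alpha\mapsto\alpha*\theta_i$ from $M^j_N$ to $M^j_{N+N_i}$. Here $j'=0$, and the rescaling of $s$ on $\sB_1$ preserves $\nu$ and $Z_i$. By Lemma \ref{lem:super}, the same construction applies to classes with supports in any of
\[
C^j_N\cap\{\nu\ge\nu_0\},\qquad C^j_N\cap\{\nu\le\nu_0\},\qquad C^j_N\cap\{\nu=\nu_0\}.
\]
It replaces $\nu_0$ by $\nu_0+\nu(e_i)$, and in the last two cases one restricts to $\spe^{-1}\{\nu\le\nu_0+\nu(e_i)\}$. It commutes with enlarging supports and with restriction to open sets. Put $H_{\lambda,b}=H^*_{S_{\lambda,b}}(\Gr\cX)$, for $(\lambda,b)$ as in \eqref{eq:C}.

\begin{prop}\label{prop:shift}
If $b_i\ge1$, then $\theta_i\colon H_{\lambda,b}\to H_{\lambda,b+e_i}$ is bijective.
\end{prop}

\begin{proof}
Put $S=S_{\lambda,b}$ and $S'=S_{\lambda,b+e_i}$. If one of them is empty, so is the other, and we assume that they are not. Let $U=\{\nu\le\nu(\lambda,b+e_i)\}$ and $\Sigma=\sF\cV_\lambda(b,e_i)$. By Lemma \ref{lem:branch}, $\Sigma$ is regular and closed in $\spe^{-1}S'$. By Lemma \ref{lem:super},
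\[
\Sigma_1=\ww^{-1}S\cap\dd^{-1}Z_i\cap\spe^{-1}U=\ww^{-1}S\cap\dd^{-1}S_{e_i}\cap\spe^{-1}U.
\]
Our map is the composition
\[
H^*_S(\sW)\xrightarrow{\ \ww^*(\cdot)\,\cup\,\dd^*\theta_i\ }H^*_{\Sigma_1}(\sF_1)\longrightarrow H^*_{\spe^{-1}S'}(\sF_1).
\]

\emph{The first arrow.} The map
\[
W(R^+)/(\pi\xi)^m\to W(R)/\pi^m\times\BdR(R^\sharp)/\xi^m
\]
is an open immersion, because on graded pieces it is $R^+\subset R$ or $R^{\sharp+}\subset R^\sharp$. By smooth base change, the product of Thom classes of $S$ and $S_{e_i}$ is therefore a Thom class of $\Sigma_1$. So the first arrow is identified with $\ww^*\colon H^*(S)\to H^*(\Sigma_1)$.

Let $V$ be the special fiber of $\cV_\lambda(b,0)$ as an $\breve O$-scheme. It is the product of a coordinate stratum of $(\cV_\lambda)_k$ with one copy of $\mathbb G_m$ for each index in the support of $b$. Since $b_i\ge1$, the reduction of $\cV_\lambda(b,e_i)$ modulo $\pi$ is $V\times\operatorname{Spec}k[t]$. Modulo $\pi$, the map $\ww$ is thus the inclusion $V(R^+)\subset V(R)$, followed by multiplication by $-\varpi$ on the $i$-th copy of $\mathbb G_m$. By \eqref{eq:coh}, it induces a bijection on cohomology.

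\emph{The second arrow.} This is the fiber at $z=1$ of $H^*_\Sigma(\sF)\to H^*_{\spe^{-1}S'}(\sF)$. Both groups restrict bijectively to the fibers at $z=0$ and $z=1$: the first by regularity and \eqref{eq:coh}, the second by \eqref{eq:tube}. So we may work at $z=0$. There $\Sigma_0$ is the preimage of $S'\subset\sW$ in $\spe^{-1}U$, and we have maps
\[
H^*_{S'}(\sW)\to H^*_{\Sigma_0}(\sF_0)\to H^*_{\spe^{-1}S'}(\sF_0).
\]
The composition is bijective by \eqref{eq:tube}. The first map is bijective by the Thom isomorphism and \eqref{eq:coh}, since $\sF_0$ is open in $\sW$ at every level. Hence the second map is bijective.
\end{proof}

\begin{cor}\label{cor:gen}
For $j\in\{0,1\}$ and large $N$, we have $M^j_N=\sum_{i\in I_0}M^j_{N-N_i}*\theta_i$, and no non-zero element of $M^j_N$ is killed by all the $\theta_i$.
\end{cor}

\begin{proof}
Filter $M^j_N$ by the images of the groups with supports in $C^j_N\cap\{\nu\ge\nu_0\}$. The filtration is finite. Its graded piece at $\nu_0=\nu(\lambda,b)$ is $H'_{\lambda,b}/H''_{\lambda,b}$, where
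\[
H'_{\lambda,b}=\operatorname{im}\big(H^*_{C^j_N\cap\{\nu\ge\nu_0\}}\to H_{\lambda,b}\big),\qquad
H''_{\lambda,b}=\ker\big(H_{\lambda,b}\to H^*_{C^j_N\cap\{\nu\le\nu_0\}}\big).
\]
The operators $\theta_i$ preserve both systems of subspaces.

Fix $\lambda$ and the support of $b$. By Proposition \ref{prop:shift}, $\dim H'_{\lambda,b}$ and $\dim H''_{\lambda,b}$ are non-decreasing in each $b_i$. They are bounded by $\dim H^*(V)$, which depends only on $\lambda$ and the support. By Dickson's lemma, the set of $b$ on which one of them exceeds a given value has finitely many minimal elements. Hence there is a $c$ such that $\theta_i$ is bijective from the graded piece at $(\lambda,b)$ to the one at $(\lambda,b+e_i)$ whenever $b_i\ge c$.

For large $N$, every stratum of $C^j_N$ has $b_i>c$ for some $i\in I_0$, by \eqref{eq:C}. So every graded piece of $M^j_N$ is the image of some $\theta_i$, and some $\theta_i$ is injective on it. Both claims follow.
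\end{proof}

\subsection{Volumes}
\begin{thm}\label{thm:curve}
Let $P\in F[\eps^{\pm1},x]$ be non-stationary. For large $N$, the map $G\colon M^1_N\to M^0_N$ is bijective, and in $O^{1+n}$ we have
\[
\vol\{\ord\eps=N,\ P\in O\}=q^{-1}\vol\{\ord\eps=N,\ \pi P\in O\}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:theta} and Lemma \ref{lem:G}, we have $\alpha*\theta_i=G(\alpha*\theta_i')$ for $\alpha\in M^0_{N-N_i}$, and $\alpha*\theta_i=(G\alpha)*\theta'_i$ for $\alpha\in M^1_N$. Corollary \ref{cor:gen} now shows that $G$ is surjective and injective.

The sets $C^j_N$ and the map $s\mapsto\pi s$ are defined over $\mathbb F_q$, on a truncation of $\Gr\cX$. The groups with $\mathbb Z_\ell$-coefficients are finitely generated, so $G$ is also bijective with coefficients in $\mathbb Z_\ell$ and in $\mathbb Q_\ell$. By Poincar\'e duality and the trace formula, the alternating trace of arithmetic Frobenius on the cohomology with supports in $C^j_N$ is the volume of $C^j_N(\mathbb F_q)\subset O^{n+2}$. For $j=0$ and $j=1$ these volumes are the two sides of the formula.
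\end{proof}

\section{Uniform non-stationary phase}
A function on a $p$-adic semialgebraic set is \emph{constructible} if it is a polynomial over $\mathbb Q$ in functions $\ord u$ and $|u|$, with $u$ semialgebraic and nowhere zero. The volumes of the members of a bounded semialgebraic family form a constructible function \cite{Den}.

\begin{lem}[Curve selection]\label{lem:select}
Let $A\subset O^m$ be semialgebraic, let $\rho$ be a coordinate with no zero on $A$, and let $J$ be constructible on $A$. Assume that $J$ is non-zero at points where $|\rho|$ is arbitrarily small. Then there is an analytic germ $\alpha\colon(F,0)\to F^m$ with $\rho(\alpha(0))=0$ such that $\alpha(\pi^N)\in A$ and $J(\alpha(\pi^N))\ne0$ for infinitely many $N$.
\end{lem}

\begin{proof}
By rectilinearization \cite{Clu}, $A$ is a finite union of semialgebraic images of sets $R^l$, where $R=\pi^\N(1+\pi^cO)$. This can be arranged so that the valuations of $\rho$ and of the functions occurring in $J$ are affine in $(\ord z_1,\dots,\ord z_l)$. On some piece, $\ord\rho$ is unbounded and $J(z^0)\ne0$ for some $z^0$. The slopes of $\ord\rho$ are non-negative, so $\rho(\eps z^0)\to0$ as $\eps\to0$. For a suitable $e\geq1$, the image of $\eps^ez^0$ in $A$ is a convergent power series $\alpha(\eps)$ \cite{SvdD}. Finally, $N\mapsto J(\pi^{eN}z^0)$ is an exponential polynomial that does not vanish at $N=0$. So it is non-zero for infinitely many $N$.
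\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $A$ be the set of $(a,b,\rho,\kappa)\in O^{m+n+2}$ such that $\rho\kappa\ne0$ and
\[
|\nabla_xf(a,x)|\ge|\kappa\rho^{-3}|\qquad\text{for all }x\in\bar O^n.
\]
It is semialgebraic, by quantifier elimination for algebraically closed valued fields. Put
\[
\tilde P(x,x')=\big(f(a,b+\rho x)-f(a,b+\rho x')\big)/\kappa.
\]
Since $\int_{O^\times}\psi(uw)\,du=1_O(w)-q^{-1}1_O(\pi w)$, the function
\[
J=\int_{O^\times}\Big|\int_{O^n}\psi\big(uf(a,b+\rho x)/\kappa\big)\,dx\Big|^2du
=\vol\{\tilde P\in O\}-q^{-1}\vol\{\pi\tilde P\in O\}
\]
is constructible. It is also non-negative and locally constant.

Suppose that the theorem fails. For every $j$ there is then a non-zero integral whose gradient is at least $q^{3j}$. It remains non-zero on some ball of radius $q^{-j}$. Taking $\kappa=1/\lambda$ and $\rho=\pi^j$, we see that Lemma \ref{lem:select} applies.

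Substitute the curve $\alpha(\eps)$ into $\tilde P$. Since $\rho(\alpha(0))=0$, we get an element of $F[x,x']((\eps))$. Let $P$ be the sum of its terms of degree at most $0$ in $\eps$. As $\eps\to0$, the difference $\tilde P-P$ and its gradient tend to $0$ uniformly on bounded subsets of $\bar F^{2n}$. On each such subset we therefore have $|\nabla P|\ge\mathrm{const}\cdot|\eps|^{-2}$ for infinitely many $\eps=\pi^N$.

It follows that $P$ is non-stationary. Otherwise some arc violates the definition, and by truncation we may take it to be polynomial. As $t\to0$ in $\bar F$, we then have $|\nabla P|=o(|\eps|^{-2})$, while $\eps(t)$ takes every small value. This contradicts the bound.

For small $\eps$ we may replace $\tilde P$ by $P$ in the formula for $J$. By Theorem \ref{thm:curve}, the integral of $J(\alpha(\eps))$ over $\{\ord\eps=N\}$ vanishes for large $N$. Hence $J(\alpha(\pi^N))=0$ for large $N$, a contradiction.
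\end{proof}

\section{Direct images of smooth measures}\label{sec:direct}
All statements here are local, so we work in charts and embed $Y$ locally in $\A^r$.

\begin{proof}[Proof of Theorem \ref{B}]
The set $\Lambda_\phi(\bar F)$ is closed. So there is a $\delta>0$ such that $|\eta\cdot d\phi(x)+\xi_0|>\delta$ for all $\eta\in\bar F^r$ and all $x\in\bar O^n$ with $|x-x_0|\le\delta$. Let $U$ and $V$ be the balls of radius $\delta$ around $x_0$ and $\xi_0$. We may assume that $\mu$ is the Haar measure on a ball $b+\rho O^n\subset U$. Up to a constant, the Fourier transform of the push-forward at $\eta\in F^r$ is
\[
\int_{O^n}\psi\big(\eta\cdot\phi(b+\rho v)+\sigma\rho\,\xi\cdot v\big)\,dv.
\]
These phases are multiples of the members of one Nash family, and their gradients are at least $|\sigma\rho|\delta$. By Theorem \ref{D}, the integral vanishes for all $\eta$ once $|\sigma\rho|\delta\ge q^c$.
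\end{proof}

\begin{prop}[Isotopy lemma]\label{prop:isotopy}
Let $g(a,z,v)$ be a Nash map $O^m\times O^d\times O^n\to F^r$. There is an integer $c$ with the following property. Let $a\in O^m$ and $\delta>0$, and assume that
\[
|\eta\cdot\partial_zg|\le|\eta\cdot\partial_vg|
\]
for all $\eta\in\bar F^r$ and all $(z,v)\in\bar O^{d+n}$ with $|g(a,z,v)|\le\delta$. Then the restriction of $g(a,z,\cdot)_*dv$ to the ball of radius $\delta$ around $0$ depends only on $z$ modulo $\pi^c$.
\end{prop}

\begin{proof}
For $w\in F^r$ with $|w|\le\delta$, $\zeta\in F^d$ and $M\in\N$, consider the phase
\[
P(z,v,\eta)=\pi^{-M}\eta\cdot(g-w)+\zeta\cdot z
\]
on $O^{d+n+r}$. These phases are multiples of the members of one Nash family. Let $c$ be its constant in Theorem \ref{D}. Assume that $|\zeta|\ge q^c$ and $q^M\delta\ge q^c$. Where $|g|>\delta$, we have $|\partial_\eta P|\ge q^c$. Elsewhere, either $|\partial_zP|\ge|\zeta|$, or $|\pi^{-M}\eta\cdot\partial_zg|=|\zeta|$, in which case $|\partial_vP|\ge|\zeta|$. So $\int\psi(P)=0$.

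Integrate over $\eta$ first. We find that the Fourier coefficients of the function $z\mapsto\vol\{v\mid g\in w+\pi^MO^r\}$ vanish for $|\zeta|\ge q^c$. So this function is invariant under $\pi^cO^d$. This holds for all $w$ and all large $M$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Constancy of the Milnor number implies that $\partial_zf$ is integral over the ideal $(\partial_xf)$ at the origin (\cite{Tei}; see \cite[Theorem 1.1]{Gre}). Hence $|\partial_zf|\le C|\nabla_xf|$ on the $\bar F$-points of a small polydisc. For each ball $b+\rho O^n$ in it, apply Proposition \ref{prop:isotopy} to $f_{\rho'z}(b+\rho v)$, with $\rho'$ small and $\delta$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We use twice the fact that functions with no common zero on an affinoid have their maximum bounded away from $0$.

(2) Choose a chart with coordinates $(z,v)$, centered at the given point, such that $S=\{v=0\}$. The set of $(z,v,\xi)\in\Lambda_\phi$ with $|\xi_z|=1\ge|\xi_v|$ is a finite union of affinoids. By the Thom condition it has no point over the origin. So after shrinking the chart, $|\xi_z|\le|\xi_v|$ on $\Lambda_\phi$. By Proposition \ref{prop:isotopy}, $\phi(z,\cdot)_*dv$ does not depend on $z\in\pi^cO^d$. Let $U=\pi^cO^d\times O^{n-d}$. A smooth measure $u(z,v)\,dz\,dv$ on $U$ differs from $u(z,0)\,dz\,dv$ by a measure supported off $S$. The push-forward of $u(z,0)\,dz\,dv$ is a multiple of $\phi(0,\cdot)_*dv$.

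(1) We describe a ball $x+\rho O^n$ by the point $(x,\rho)$ of $B=\A^{n+1}$. Shrink $X$ so that the coordinates of the chart are defined and \'etale on all of it. Let $\Lambda_y$ be the part of $\Lambda_\phi$ lying over $\phi^{-1}(y)$.

\emph{Step 1: logarithmic coordinates on $B$.} Let $\Gamma$ be an irreducible component of $\mathbb P\Lambda_y\times\A^1\times\A^n$, with points $(x',[\xi],\rho,v)$. It maps dominantly to $B$ by $(x,\rho)=(x'-\rho v,\rho)$. By the Thom condition, the form $\xi\cdot dx'$ vanishes on $\Gamma$. Hence
\[
\omega:=\xi\cdot(dx+v\,d\rho)/\rho=-\xi\cdot dv.
\]
The left-hand side is a rational section of the pull-back of $\Omega_B$, twisted by $\mathcal O(1)$. The right-hand side is regular.

By \cite[Theorem 1.1]{ADK}, there are smooth projective modifications $\Gamma'$ and $B_\Gamma$ of $\Gamma$ and $B$ such that $\Gamma'\to B_\Gamma$ is toroidal. In characteristic $0$, this implies that the pull-back of $\Omega_{B_\Gamma}(\log)$ is a subbundle of $\Omega_{\Gamma'}(\log)$. So $\omega$ is a regular twisted section of this subbundle.

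Choose a smooth projective modification $B'\to B$ dominating all the $B_\Gamma$. Give it a simple normal crossing boundary that contains the preimages of their boundaries, the locus $\{\rho=0\}$, and the exceptional locus. The preimage of $O^{n+1}$ in $B'(F)$ is compact. Cover it by finitely many charts, with coordinates $u=(u_0,\dots,u_n)$, that map $\bar O^{n+1}$ into $\bar O^{n+1}$ and in which the boundary lies in $\{\prod u_i=0\}$. The scheme $\Gamma'\times_{B_\Gamma}B'$ is proper over $\Gamma$, and $\omega$ is a regular twisted section of $\Omega_{B'}(\log)$ on it. So $\omega$ is bounded on bounded sets. That is, there is a constant $C$ such that
\begin{equation}\label{eq:log}
|\xi\cdot u_i\partial_{u_i}(x+\rho v)|\le C\,|\rho\xi|
\end{equation}
for all $u\in(\bar O\smallsetminus0)^{n+1}$, $v\in\bar O^n$ and $(x+\rho v,\xi)\in\Lambda_y$.

\emph{Step 2: constancy.} Choose $e\ge1$ with $q^e>C$. Let $a\in(O\smallsetminus0)^{n+1}$, substitute $u_i=a_i(1+\pi^ez_i)$, and put $g(a,z,v)=\phi(x+\rho v)-y$. Note that $|\rho|$ does not depend on $z$. The set
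\[
\{(z,v,\xi)\mid(x+\rho v,\xi)\in\Lambda_\phi,\ |\xi|=1,\ |\xi\cdot\partial_z(x+\rho v)|\ge|\rho|\}
\]
is a finite union of affinoids, and $g$ has no zero on it, by \eqref{eq:log}. So $|g|>\delta$ on it, for some $\delta>0$ depending on $a$. Taking $\xi$ proportional to $\eta\cdot d\phi$, we obtain the hypothesis of Proposition \ref{prop:isotopy}. Hence the germ at $y$ attached to the ball $x+\rho O^n$ depends only on the classes of the $u_i$ in $F^\times/(1+\pi^{e+c}O)$. Here $c$ does not depend on $a$.

\emph{Step 3: counting.} The pairs $(x,\rho)$ that describe a given ball of radius $q^{-j}$ form a set of measure $(1-q^{-1})q^{-(n+1)j}$. The points $u$ with $\ord u_i>(n+2)j$ for some $i$ have an image of measure $O(q^{-(n+2)j})$. So for large $j$, every such ball is described by some $u$ with all $\ord u_i\le(n+2)j$. In each chart $\rho$ is a monomial in $u$ times a unit. For large $j$, the equation $\ord\rho=j$ is therefore a non-trivial linear condition on the $\ord u_i$. This leaves $O(j^n)$ classes.
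\end{proof}

\section{Examples}
\begin{example}
Theorem \ref{A}(1) fails without the Thom condition. For $\phi(x_1,x_2)=(x_1,x_1x_2)$ we have $\Lambda_\phi=T^*\A^2$. The $q^j$ balls of radius $q^{-j}$ centered on $\{0\}\times O$ map to sectors that meet only at the origin. They give $q^j$ linearly independent germs there.
\end{example}

\begin{example}
In Theorem \ref{D} one cannot replace $\bar O$ by $O$. Let $p>3$, let $u\in O^\times$ be a non-square, and let $P=\pi^{-3j}(x^3/3-u\pi^{2j}x)$. Then $|P'|\ge q^j$ on $O$. The integral of $\psi(P)$ over each sphere $|x|=q^{-i}$ with $0\le i<j$ vanishes, while $\psi(P)=1$ on $\pi^jO$. So $\int_O\psi(P)\,dx=q^{-j}\ne0$.
\end{example}

\begin{example}
Let $P$ be a polynomial whose Hessian determinant vanishes identically. The Zariski closure $V$ of the image of $\nabla P$ is then a proper subvariety of $\A^n$. Apply Theorem \ref{D} to $P(x)-\xi\cdot x$ on large balls, for $\xi$ in a compact subset of $F^n\smallsetminus V$. It shows that the Fourier transform of the distribution $\psi(P)$ is supported on $V(F)$.
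\end{example}

\end{document}
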